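# Modular Nuclearity for Factorizing S-Matrices: A Short Proof and a Counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that the model defined by any regular scattering function satisfies the modular nuclearity condition above a minimal splitting distance, and therefore solves the inverse scattering problem. Lechner's thesis also asserts that this distance vanishes whenever $S(0)=-1$. We show that this assertion is false in general, and prove it for the Sinh-Gordon model.

## 1 Introduction

### 1.1 The Existence Problem for Local Observables

In two dimensions, an interaction can be prescribed through a factorizing S-matrix instead of a Lagrangian. Schroer observed that the corresponding scattering function $S$ defines simple quantum fields localized in wedges [Sch97, Lec03]. The difficult step is to find observables localized in bounded regions. Buchholz and Lechner reduced this problem to the nuclearity of certain maps $\Xi(s)$, which depend on a splitting distance $s>0$ [BL04].

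The main result of Lechner's thesis [Lec06], see also [Lec08], makes two assertions about regular scattering functions.

**(I)** $\Xi(s)$ is nuclear for all sufficiently large $s$, and the vacuum is cyclic for sufficiently large double cones (Theorem 5.3.2 there). Consequently the model is asymptotically complete and has the prescribed S-matrix (Theorem 6.1.2).

**(II)** If $S(0)=-1$, no restriction on $s$ or on the double cone is needed (Theorem 5.3.4).

Both proofs rest on a faulty estimate. In Proposition 5.2.7 of [Lec06], a product that can contain $\lfloor n^2/4\rfloor$ large factors is bounded as if it contained at most $n-1$. The corrected argument of Alazzawi and Lechner gives (I) under the additional assumption $S(0)=-1$; see [AL17] and [Lec15, Thm. 3.9]. We know of no stronger result and no simpler proof. Their argument uses sums over contraction diagrams, analytic completion in several variables, Hardy spaces on tubes of width of order $1/n$, and the Pauli principle.

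Here we prove (I) for all regular $S$, without these tools. The main observation is that errors as large as $C^{n^2}$ in the $n$-particle estimates are harmless, because Hölder's inequality reduces them to $C^n$. We can therefore remove all contractions at once, by multiplying with a trigonometric polynomial. The rest is Fourier analysis of Gaussians.

Assertion (II) cannot be proved, since it is false. We exhibit a regular $S$ with $S(0)=-1$ for which small double cones contain only multiples of the identity. For the Sinh-Gordon model, the principal example of the thesis, we show that (II) does hold.

Three ingredients of the proof of (I) have earlier sources. The phase that turns $S$-symmetric functions into (anti)symmetric ones is taken from [Lec06]. Nuclear norms were estimated by a Bose partition function in [BW86]. Multiplying away kinematic singularities is customary in the form factor program [FMS93].

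### 1.2 Overview

Section 2 recalls the models. The nuclearity proof occupies Sections 3 and 4, and its consequences are drawn in Section 5. Section 6 deals with (II) and is not needed for (I).

## 2 The Models and their Wedge Algebras

A *regular scattering function* is a bounded analytic function $S$ on some strip $-\kappa<\operatorname{Im}\zeta<\pi+\kappa$, $\kappa>0$, with
$$\overline{S(\theta)}=S(\theta)^{-1}=S(-\theta)=S(\theta+i\pi),\qquad\theta\in\mathbb R .$$
We recall the associated model of mass $m>0$ from [Lec03, BL04].

Its Hilbert space is $\mathcal H=\bigoplus_n\mathcal H_n$, where $\mathcal H_0=\mathbb C\Omega$ and $\mathcal H_n\subset L^2(\mathbb R^n)$ is defined by
$$\Psi(\dots,\theta_{j+1},\theta_j,\dots)=S(\theta_j-\theta_{j+1})\,\Psi(\dots,\theta_j,\theta_{j+1},\dots).\tag{2.1}$$
Let $P_n$ be the projection onto $\mathcal H_n$, and $\mathcal D$ the space of vectors of finite particle number. The operators $z^\dagger(\psi)\Psi_{n-1}=\sqrt n\,P_n(\psi\otimes\Psi_{n-1})$ and $z(\psi)=z^\dagger(\bar\psi)^*$ on $\mathcal D$ obey
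$$\begin{aligned}z^\dagger(\theta)z^\dagger(\theta')&=S(\theta-\theta')\,z^\dagger(\theta')z^\dagger(\theta),\\ z(\theta)z^\dagger(\theta')&=S(\theta'-\theta)\,z^\dagger(\theta')z(\theta)+\delta(\theta-\theta').\end{aligned}\tag{2.2}$$

Put $(J\Psi)_n(\theta)=\overline{\Psi_n(\theta_n,\dots,\theta_1)}$, $z'(\psi)=Jz(\bar\psi)J$ and $z'^\dagger(\psi)=Jz^\dagger(\bar\psi)J$. Then $[z,z']=[z^\dagger,z'^\dagger]=0$. On $\mathcal H_n$, the mixed commutators are the multiplication operators
$$\begin{aligned}{}[z(\psi),z'^\dagger(\chi)]&=\int\psi(\theta)\chi(\theta)\prod_{j}S(\theta_j-\theta)\,d\theta,\\ [z'(\chi),z^\dagger(\psi)]&=\int\psi(\theta)\chi(\theta)\prod_{j}S(\theta-\theta_j)\,d\theta .\end{aligned}\tag{2.3}$$

With $p(\theta)=m(\cosh\theta,\sinh\theta)$, the translation $U(x)$ multiplies by $\prod_je^{ip(\theta_j)\cdot x}$, and the Hamiltonian $H$ multiplies by $m\sum_j\cosh\theta_j$. Setting $f^\pm(\theta)=\frac1{2\pi}\int f(x)e^{\pm ip(\theta)\cdot x}d^2x$, one defines the fields
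$$\phi(f)=z^\dagger(f^+)+z(f^-),\qquad\phi'(f)=z'^\dagger(f^+)+z'(f^-).$$
The wedge algebra $\mathcal M$ is generated by the unitaries $e^{i\phi'(f)}$, where $f$ is a real Schwartz function supported in $W_R=\{x_1>|x_0|\}$. Its translates $\mathcal M(x)=U(x)\mathcal MU(x)^{-1}$, $x\in W_R$, are contained in $\mathcal M$.

The vector $\Omega$ is cyclic and separating for $\mathcal M$. The modular conjugation is $J$, and the modular unitary $\Delta^{it}$ replaces every $\theta_j$ by $\theta_j+2\pi t$ [BL04]. For $\mathbf s=(0,s)$, the maps in question are
$$\Xi(s):\mathcal M\to\mathcal H,\qquad\Xi(s)A=\Delta^{1/4}U(\mathbf s)A\Omega=e^{-sH}\Delta^{1/4}A\Omega .\tag{2.4}$$
A map is *nuclear* if it is a sum of rank one maps with summable norms. The infimum of these sums of norms is denoted $\|\cdot\|_1$.

The double cone $\mathcal O_s=W_R\cap(\mathbf s-W_R)$ has the algebra $\mathcal A(\mathcal O_s)=\mathcal M\cap\mathcal M(\mathbf s)'$. Every double cone is a Poincaré transform of some $\mathcal O_s$, and we call $s$ its *width*.

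Wedge-locality will be used in the following form. For an entire function $\psi$ that decreases rapidly, uniformly in $|\operatorname{Im}\zeta|\le\frac\pi2$, let
$$\psi_\pm(\theta)=\psi(\theta\pm\tfrac{i\pi}2),\qquad L(\psi)=z^\dagger(\psi_-)+z(\psi_+).$$
The fields $\phi(f)$, $f\in C_0^\infty(-W_R)$, are of this form.

**Lemma 2.1.** *For $A\in\mathcal M$ and $\Phi,\Psi\in\mathcal D$, one has $\langle L(\psi)^*\Phi,A\Psi\rangle=\langle\Phi,AL(\psi)\Psi\rangle$.*

*Proof.* If $f$ is supported in $W_R$, then $f^+$ has a bounded analytic continuation to $-\pi<\operatorname{Im}\zeta<0$, with boundary value $f^+(\theta-i\pi)=f^-(\theta)$. By (2.3),
$$[L(\psi),\phi'(f)]=\int\psi_+f^+\prod_jS(\theta_j-\theta)\,d\theta-\int\psi_-f^-\prod_jS(\theta-\theta_j)\,d\theta .$$
The contour shift $\theta\to\theta-i\pi$ turns the first integral into the second. So the claim holds for polynomials in the $\phi'(f)$.

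Since $\phi'(f)$ is $O(\sqrt{n+1})$ on $\mathcal H_n$, the power series of $e^{i\phi'(f_1)}\cdots e^{i\phi'(f_r)}$ converges absolutely on $\mathcal D$. The claim thus holds for these products, and their span is weakly dense in $\mathcal M$. ∎

## 3 Fourier Decay of Wedge-Local Wavefunctions

Fix $n\ge1$ and $A\in\mathcal M$ with $\|A\|\le1$, and put
$$F=P_n\Delta^{1/4}A\Omega,\qquad w(\zeta)=e^{-\zeta_1^2-\dots-\zeta_n^2}.$$
By modular theory, $\|F\|^2\le\langle A\Omega,JA^*\Omega\rangle\le1$. In Sections 3 and 4, the letter $C$ denotes constants that depend only on $S$.

We write $\hat G(t)=\int e^{it\cdot\theta}G(\theta)\,d^n\theta$ and $|t|=\sum_j|t_j|$, and we set
$$\ell(t)=\max_{0\le k\le n}\,(-t_1-\dots-t_k+t_{k+1}+\dots+t_n).$$
Then
$$\ell\ge0,\qquad\ell(t-t')\ge\ell(t)-|t'|,\qquad\ell(t)=|t|\ \text{ if }\ t_1\le\dots\le t_n.\tag{3.1}$$

**Lemma 3.1.** *Let $V(\zeta)=\sum_rc_re^{ir\cdot\zeta}$ be a sum over $\nu$ distinct frequencies $r\in\mathbb R^n$. Assume that $V$ vanishes on the hyperplanes $\zeta_l-\zeta_j=i\pi$, $j<l$, and let $\|V\|$ be the supremum of $|V|$ over $|\operatorname{Im}\zeta_j|\le\frac\pi2$. Then*
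$$|\widehat{wVF}(t)|\le14^n\,\nu\,\|V\|\,e^{-\frac\pi2\ell(t)} .$$

*Proof.* Let $g=\psi^1\otimes\dots\otimes\psi^n$ be a product of Gaussians $\psi^j(\zeta)=e^{i\tau_j\zeta-\zeta^2}$, $\tau\in\mathbb R^n$. For $0\le k\le n$, define
$$M_k(g)=\big\langle z^\dagger(\overline{\psi^{k+1}_+})\cdots z^\dagger(\overline{\psi^n_+})\Omega,\ A\,z^\dagger(\psi^k_-)\cdots z^\dagger(\psi^1_-)\Omega\big\rangle ,$$
and extend $M_k$ linearly to the span of these products. Since $\Delta^{1/4}$ is the selfadjoint operator shifting all rapidities by $-\frac{i\pi}2$, we have $M_0(g)=\sqrt{n!}\int gF$.

Let $\eta^k=\frac\pi2(-1,\dots,-1,1,\dots,1)$, with $k$ minus signs. From $\|\psi^j_\pm\|\le14\,e^{\mp\pi\tau_j/2}$ we get, for a single product,
$$|M_k(g)|\le\sqrt{n!}\;14^n\,e^{-\tau\cdot\eta^k}.\tag{3.2}$$

Now let $k\geq1$, and apply Lemma 2.1 to $\psi^k$ and the vectors
$$\Phi=z^\dagger(\overline{\psi_+^{k+1}})\cdots z^\dagger(\overline{\psi_+^n})\Omega,\qquad\Psi=z^\dagger(\psi_-^{k-1})\cdots z^\dagger(\psi^1_-)\Omega .$$
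This gives
$$M_{k-1}(g)-M_k(g)=\langle\Phi,A\,z(\psi_+^k)\Psi\rangle-\langle z(\overline{\psi_-^k})\Phi,A\Psi\rangle .\tag{3.3}$$
By (2.2), with $S_\theta=S(\,\cdot-\theta)$,
$$z(\chi)z^\dagger(\chi_1)\cdots z^\dagger(\chi_N)\Omega=\sum_{j}\int d\theta\,\chi(\theta)\chi_j(\theta)\;z^\dagger(S_\theta\chi_1)\cdots z^\dagger(S_\theta\chi_{j-1})\,z^\dagger(\chi_{j+1})\cdots z^\dagger(\chi_N)\Omega .$$
So the right side of (3.3) is a sum of terms, each of which is multilinear in one pointwise product $\psi^j_-\psi^l_+$, $j<l$, and the other $n-2$ functions. Such a term is a linear functional of the restriction of $g$ to the hyperplane $\zeta_l-\zeta_j=i\pi$.

The function $g=e^{it\cdot\zeta}wV$ is a finite linear combination of products of Gaussians, and it vanishes on all these hyperplanes. Hence $M_0(g)=\dots=M_n(g)$, and (3.2) yields, for every $k$,
$$|\widehat{wVF}(t)|\le14^n\,e^{-t\cdot\eta^k}\sum_r|c_r|e^{-r\cdot\eta^k}.$$
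The numbers $c_re^{-r\cdot\eta^k}$ are the Fourier coefficients of $V(\,\cdot+i\eta^k)$, so they are bounded by $\|V\|$. Choosing the best $k$ proves the claim. ∎

Next we use the symmetry (2.1) to replace $\ell(t)$ by $|t|$. Since $S(\zeta)S(-\zeta)=1$, the function $S$ has no zeros in $|\operatorname{Im}\zeta|<\kappa$. There we can write $S=S(0)e^{2i\delta}$, with $\delta$ analytic, odd, and real on $\mathbb R$. Put
$$Y(\theta)=\prod_{j<l}e^{i\delta(\theta_j-\theta_l)},\qquad G=w^2YF .$$
Then $|Y|=1$ on $\mathbb R^n$. By (2.1), $G$ is symmetric if $S(0)=1$ and antisymmetric if $S(0)=-1$.

**Lemma 3.2.** *With $b=\min\{\frac\kappa5,\frac12\}$, one has $|\hat G(t)|\le C^{n^2}e^{-b|t|}$.*

*Proof.* We apply Lemma 3.1 to
$$V(\zeta)=\prod_{j<l}\big(1-e^{-\pi}e^{-i(\zeta_l-\zeta_j)}\big),$$
for which $\nu$ and $\|V\|$ are at most $2^{n^2}$. Thus $|\widehat{wVF}|\le C^{n^2}e^{-b\ell}$.

Write $G=u\cdot wVF$ with $u=wY/V$. For $|\operatorname{Im}\zeta_j|\le2b$, each factor of $Y$ is bounded by $C$, and each factor of $V$ has modulus at least $1-e^{2-\pi}$. So $u$ is analytic there, with $|u(\zeta)|\le C^{n^2}w(\operatorname{Re}\zeta)$. Shifting $\theta_j$ by $2ib\operatorname{sign}t_j$ gives $|\hat u(t)|\le C^{n^2}e^{-2b|t|}$. By (3.1),
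$$|\hat G(t)|\le C^{n^2}\int e^{-2b|t'|}e^{-b\ell(t-t')}\,d^nt'\le C^{n^2}e^{-b\ell(t)} .$$
As $|\hat G|$ is symmetric, we may assume $t_1\le\dots\le t_n$, and then $\ell(t)=|t|$. ∎

## 4 Verification of the Nuclearity Condition

**Theorem 4.1.** *For every regular scattering function, $\Xi(s)$ is nuclear for all sufficiently large $s$.*

*Proof.* Let $K$ be the operator on $L^2(\mathbb R^n)$ that multiplies Fourier transforms by $|t|$, and let $K_1$ be its version in one variable. Put $\varepsilon=b/(4n)$ and
$$\gamma_n=\sup_{\|A\|\le1}\|w^2F\|\le1 .$$
Lemma 3.2 gives $\|e^{bK/2}G\|\le C^{n^2}$. By Hölder's inequality in the variable $t$,
$$\|e^{2\varepsilon K}G\|\le\|e^{bK/2}G\|^{1/n}\,\|G\|^{1-1/n}\le C^n\gamma_n^{1-1/n}.\tag{4.1}$$
With the operator $T=e^{-\theta^2}e^{-2\varepsilon K_1}$ on $L^2(\mathbb R)$, we have the factorization
$$P_n\Xi(s)A=\big(Y^{-1}w^{-3}e^{-sH}\big)\;T^{\otimes n}\;\big(e^{2\varepsilon K}G\big).\tag{4.2}$$
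The first factor has norm $\sigma(s)^n$, where $\sigma(s)=\sup_\theta e^{3\theta^2-ms\cosh\theta}$. The last factor depends linearly on $A$, and is a symmetric or antisymmetric function. It remains to bound the trace norm of $T^{\otimes n}$ on such functions.

Clearly $\|T\|\le1$. Moreover,
$$T=\big(e^{-\theta^2/2}e^{-\varepsilon K_1}\big)\big(e^{\varepsilon K_1}e^{-\theta^2/2}e^{-2\varepsilon K_1}\big).$$
After Fourier transformation, both factors have kernels bounded by $e^{|t-t'|-(t-t')^2/2}e^{-\varepsilon|t'|}$. Their Hilbert-Schmidt norms are therefore at most $C\varepsilon^{-1/2}$, so $\|T\|_1\le Cn$.

Let $\tau_i\le1$ be the singular values of $T$. On symmetric or antisymmetric functions, the trace norm of $T^{\otimes n}$ is at most
$$\sum_{i_1\le\dots\le i_n}\tau_{i_1}\cdots\tau_{i_n}\le2^n\prod_i\big(1-\tfrac{\tau_i}2\big)^{-1}\le2^ne^{\|T\|_1}\le C^n .$$
Together with (4.1) and (4.2), this shows, for every $s>0$,
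$$\|P_n\Xi(s)\|_1\le\big(C\sigma(s)\big)^n\,\gamma_n^{1-1/n}.\tag{4.3}$$
For $ms\ge6$ we have $\sigma(s)=e^{-ms}$. Hence $\sum_n\|P_n\Xi(s)\|_1<\infty$ as soon as $ms>\max\{6,\log C\}$. ∎

## 5 Local Observables and the S-Matrix

We now complete the proof of (I), using two general results. The algebra $\mathcal M$ is a factor [Lon79]. For a subfactor $\mathcal M_1\subset\mathcal M$, nuclearity of $\mathcal M_1\ni A\mapsto\Delta^{1/4}A\Omega$ implies that there is a type I factor between $\mathcal M_1$ and $\mathcal M$ [BDL90]. The next proof is a shortened variant of the one in [Lec06, Sec. 2.2].

**Proposition 5.1.** *If $\Xi(s)$ is nuclear, then $\Omega$ is cyclic for the algebra of every double cone of width greater than $2s$.*

*Proof.* Choose a type I factor $\mathcal N$ with $\mathcal M(\mathbf s)\subset\mathcal N\subset\mathcal M$. Its translates $\mathcal N_k$ by $k\mathbf s$, $k\ge0$, form a decreasing sequence. If $B\in\bigcap_k\mathcal N_k$, then (2.4) gives
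$$\|(1-P_0)\Delta^{1/4}B\Omega\|\le e^{-kms}\|B\|$$
for all $k$, so $B$ is a scalar.

By the bicommutant theorem in the type I factor $\mathcal N$, the algebras $\mathcal N\cap\mathcal N_k'$ therefore generate $\mathcal N$. Each of them is the tensor product of the type I factors
$$\mathcal N_j\cap\mathcal N_{j+1}'\subset\mathcal A(\mathcal O_{2s}+j\mathbf s),\qquad 0\le j<k .$$
So the translates of $\mathcal A(\mathcal O_{2s})$ generate an algebra containing $\mathcal M(\mathbf s)$, for which $\Omega$ is cyclic. The Reeh-Schlieder argument [Ara99] now gives cyclicity for every double cone containing $\overline{\mathcal O_{2s}}$, and covariance gives the claim. ∎

Thus a single $s_{\min}<\infty$ serves for both nuclearity and cyclicity. For completeness, we add the computation of the collision states, which follows [BBS01] and [Lec06, Sec. 6.1].

**Corollary 5.2.** *For every regular $S$, the model is asymptotically complete, and its S-matrix multiplies $n$-particle wavefunctions by $\prod_{j<l}S(|\theta_l-\theta_j|)$.*

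*Proof.* Let $I_1<\dots<I_n$ be disjoint compact rapidity intervals. Take Haag-Ruelle operators $B_{j,t}$ [Ara99], built from local operators and wave packets with rapidities in $I_j$. By cyclicity, the vectors $\chi_j=B_{j,t}\Omega$ so obtained are dense in $L^2(I_j)$. After smearing the local operators over small boosts, we may assume that the $\chi_j$ are smooth. Then $z^\dagger(\chi_1)=\phi(f_t)$ for all $t$, with a wave packet $f_t$ of the same kind.

Up to errors decreasing rapidly in $t$, the $j$-th packet is supported in $t$ times a small neighborhood of $\{(1,\tanh\theta):\theta\in I_j\}$. The norms $\|B_{j,t}\|$ grow at most polynomially. For $t\to+\infty$, the first packet lies to the left of all the others. So Lemma 2.1 and translation covariance give, for $\Phi\in\mathcal D$,
$$\langle z(\bar\chi_1)\Phi,B_{2,t}\cdots B_{n,t}\Omega\rangle-\langle\Phi,B_{2,t}\cdots B_{n,t}B_{1,t}\Omega\rangle\longrightarrow0 .$$
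By induction and the Bose symmetry of collision states,
$$(\chi_1\times\dots\times\chi_n)_{\rm out}=z^\dagger(\chi_1)\cdots z^\dagger(\chi_n)\Omega .$$
For $t\to-\infty$, the order of the factors is reversed. Both families are total in $\mathcal H_n$ by (2.1), and the first relation in (2.2) gives the S-matrix. ∎

## 6 Small Splitting Distances

### 6.1 A Model with a Minimal Length

For $a>2$, put $q=e^{-\pi a}$, $\xi=e^{ia\zeta}$ and
$$S_a(\zeta)=-\xi\,\frac{\vartheta(\xi)}{\vartheta(1/\xi)},\qquad\vartheta(\xi)=\prod_{j\ge0}(1+q^{4j+1}\xi^{-2})(1+q^{4j+3}\xi^2).$$
This function has a real period and is analytic for $-\frac\pi2<\operatorname{Im}\zeta<\frac{3\pi}2$. It has modulus one on $\mathbb R$, and $S_a(-\zeta)=S_a(\zeta)^{-1}$. The identities $\vartheta(q/\xi)=q^{-1}\xi^2\vartheta(\xi)$ and $\vartheta(\xi/q)=\vartheta(1/\xi)$ give $S_a(i\pi-\zeta)=S_a(\zeta)$. So $S_a$ is a regular scattering function with $S_a(0)=-1$.

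As $a\to\infty$, $\vartheta$ tends to $1$ in the Banach algebra of absolutely convergent Fourier series on $|\xi|=1$. Hence
$$S_a(\theta)=-e^{ia\theta}+\sum_{r\in\mathbb Z}c_re^{ira\theta},\qquad\sum_r|c_r|\to0.\tag{6.1}$$
On the line $\operatorname{Im}\zeta=\frac\pi2$, the product formula gives $|S_a|=O(q^{1/2})$.

Elliptic scattering functions were studied in [MP00]. The Hagedorn singularities found for them and for related functions [CNS22, CFLNZ21] suggest that nuclearity may fail at short distances. Our argument is modelled on Śniady's spectral gap proof for $q$-Gaussian algebras [Śni04]. See [CL23] for other trivial relative commutants on twisted Fock spaces.

Let $\omega=\langle\Omega,\cdot\;\Omega\rangle$ denote the vacuum state.

**Lemma 6.1.** *For large $a$, there is $s>0$ such that in the model defined by $S_a$,*
$$\|A\Omega-\omega(A)\Omega\|\le\tfrac1{10}\|A\|,\qquad A\in\mathcal A(\mathcal O_s).$$

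*Proof.* Inserting (6.1) into (2.2) gives
$$z(\psi)z^\dagger(\chi)=\int\psi\chi-z^\dagger(\xi\chi)z(\xi^{-1}\psi)+\sum_rc_r\,z^\dagger(\xi^r\chi)z(\xi^{-r}\psi).\tag{6.2}$$
Let $N_n=\sup_{\|\chi\|=1}\|z^\dagger(\chi)P_n\|^2$. For $\psi=\bar\chi$, the second term in (6.2) is a negative operator, so $N_n\le1+N_{n-1}\sum_r|c_r|$, with $N_0=1$. For large $a$, the operators $z(\chi)$, $z^\dagger(\chi)$, $z'(\chi)$, $z'^\dagger(\chi)$ are therefore bounded by $2\|\chi\|$. In particular, $L(\psi)\in\mathcal M'$ by Lemma 2.1.

Fix $d=10^4$ real orthonormal functions $h_\alpha$ with $\hat h_\alpha\in C_0^\infty(-1,1)$, and let $\psi_\alpha(\theta)=a^{-1/2}h_\alpha(\theta/a)$. Choose $s=s(a)>0$ so small that $\|U(\mathbf s)\psi_\alpha-\psi_\alpha\|\le1/a$ for all $\alpha$. Put
$$Z_{\alpha,r}=z^\dagger(\xi^r\psi_\alpha),\qquad Z_\alpha=Z_{\alpha,0},\qquad\phi_\alpha=Z_\alpha+Z_\alpha^*,\qquad\phi_\alpha'=J\phi_\alpha J .$$
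Let $A\in\mathcal A(\mathcal O_s)$ with $\|A\|\le1$. We write $\approx$ for equality up to an error whose norm tends to zero as $a\to\infty$, uniformly in $A$. We need three such relations.

(i) *$[X,A]\approx0$ for $X=\phi_\alpha,\ \phi'_\alpha,\ Z_{\alpha,1}^*,\ Z^*_{\alpha,2}$.*

As $\hat\psi_\alpha$ is supported in $[-\frac1a,\frac1a]$, we have $\phi_\alpha\approx L(\psi_\alpha)\in\mathcal M'$. By the choice of $s$, also $\phi'_\alpha\approx U(\mathbf s)JL(\psi_\alpha)JU(\mathbf s)^{-1}\in\mathcal M(\mathbf s)$. For $r=1,2$, define $\chi$ by $\chi_+=\xi^{-r}\psi_\alpha$. Then $\|\chi_-\|\le q^re^{\pi/a}$, so $Z^*_{\alpha,r}\approx L(\chi)\in\mathcal M'$.

(ii) *$Z_{\alpha,r}^*Z_\beta\approx\delta_{r0}\delta_{\alpha\beta}-Z_{\beta,1}Z^*_{\alpha,r+1}$ for $r=0,1$.*

This follows from (6.2), because $\int\xi^{-1}\psi_\alpha\psi_\beta=0$ by the support of the Fourier transforms.

(iii) *$[Z_\alpha^*,\phi'_\alpha]\approx P_0$.*

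By (2.3), this commutator acts on $\mathcal H_n$ as $\int\psi_\alpha(\theta)^2\prod_jS_a(\theta_j-\theta)\,d\theta$. For $n=0$ this equals $1$. For $n\ge1$, the shift $\theta\to\theta-\frac{i\pi}2$ shows that it is $O(q^{1/2})$, uniformly in $n$ and the $\theta_j$.

Now let $\Psi=A\Omega$ and $\Psi_\beta=Z_\beta^*\Psi=(\phi_\beta-Z_\beta)\Psi$. By (i), $Z^*_{\alpha,1}\Psi\approx0$ and $Z^*_{\alpha,2}\Psi\approx0$. Using (i), (ii) and $Z^*_{\alpha,1}\psi_\beta=0$, we find
$$Z^*_{\alpha,1}\Psi_\beta\approx AZ^*_{\alpha,1}\psi_\beta+Z_{\beta,1}Z^*_{\alpha,2}\Psi\approx0 .$$
So (ii) gives $Z_\alpha^*Z_\alpha\Psi\approx\Psi$ and $Z_\alpha^*Z_\beta\Psi_\beta\approx\delta_{\alpha\beta}\Psi_\beta$. Consequently,
$$\Big(\sum_\beta\|\Psi_\beta\|^2\Big)^2=\Big\langle\Psi,\sum_\beta Z_\beta\Psi_\beta\Big\rangle^2\le\Big\|\sum_\beta Z_\beta\Psi_\beta\Big\|^2\approx\sum_\beta\|\Psi_\beta\|^2 .$$
Hence $\|\Psi_\alpha\|\le d^{-1/2}+o(1)$ for some $\alpha$.

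By (i), $\phi_\alpha\Psi\approx A\psi_\alpha\approx\phi'_\alpha\Psi$. With (iii), we obtain
$$\Psi\approx Z_\alpha^*Z_\alpha\Psi\approx Z_\alpha^*(\phi'_\alpha\Psi-\Psi_\alpha)\approx P_0\Psi+(\phi'_\alpha-Z_\alpha^*)\Psi_\alpha .$$
Thus $\|\Psi-P_0\Psi\|\le6d^{-1/2}+o(1)$, which is less than $\frac1{10}$ for large $a$. ∎

**Theorem 6.2.** *With $a$ and $s$ as in Lemma 6.1, every double cone of width less than $s$ has the algebra $\mathbb C1$, and $\Xi(r)$ is not nuclear for $r<s/2$. In particular, assertion (II) is false.*

*Proof.* Every projection $E\in\mathcal A(\mathcal O_s)$ satisfies $\omega(E)(1-\omega(E))\le\frac1{100}$. Call $E$ *small* if $\omega(E)\le\frac12$. It then follows that $\omega(E)\le\frac1{81}$.

Let $E_1,E_2$ be small. By Kaplansky's formula, $E_1\vee E_2=E_1+vv^*$ for a partial isometry $v\in\mathcal A(\mathcal O_s)$ with $v^*v\le E_2$. Lemma 6.1 gives
$$\|v^*\Omega\|\le|\omega(v)|+\tfrac1{10}\le\tfrac19+\tfrac1{10},$$
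so $E_1\vee E_2$ is small. By normality of $\omega$, the supremum of any family of small projections is small.

Let $\mathcal O$ be a double cone with $\overline{\mathcal O}\subset\mathcal O_s$, and let $E_0\in\mathcal A(\mathcal O)$ be a small projection. Its time translates, for times near zero, are small projections in $\mathcal A(\mathcal O_s)$. If $E$ is their supremum, then
$$\langle(1-E)\Omega,e^{itH}E_0\Omega\rangle=0$$
for $t$ near zero, and hence for all $t$ in the upper half plane. Letting $t\to i\infty$ gives $\omega(1-E)\,\omega(E_0)=0$, so $E_0=0$.

For every projection in $\mathcal A(\mathcal O)$, either it or its complement is small. Hence $\mathcal A(\mathcal O)=\mathbb C1$. The remaining claims follow from covariance and Proposition 5.1. ∎

### 6.2 The Sinh-Gordon Model

For the Sinh-Gordon model, we show that $\gamma_n$ in (4.3) decreases faster than any exponential. As in Kozlowski's work on form factor series [Koz23], the gain comes from a repulsive pair potential for the rapidities.

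**Theorem 6.3.** *Let $S(\zeta)=\frac{\sinh\zeta-i\beta}{\sinh\zeta+i\beta}$ with $\beta>0$. Then $\Xi(s)$ is nuclear for all $s>0$, and $\Omega$ is cyclic for every double cone algebra.*

*Proof.* We show that for each $R>0$ there is $c_R>0$ such that, for large $n$ and uniformly in $\|A\|\le1$,
$$|w^2F|\le e^{-c_Rn^2}\quad\text{almost everywhere on the ball }\textstyle\sum_j\theta_j^2\le Rn.\tag{6.3}$$
The volume of this ball grows at most exponentially in $n$, and $w^2\le e^{-2Rn}$ outside it. So (6.3) implies $\gamma_n^{1/n}\to0$, and the theorem follows from (4.3) and Proposition 5.1.

*Step 1: analytic continuation.* Repeat the proof of Lemma 3.2 with the entire function $Y=\prod_{j<l}(\sinh(\zeta_l-\zeta_j)+i\beta)$. The numbers $b<2b$ can now be replaced by any $0<b<b'<\frac\pi2$. It follows that the antisymmetric function $w^2YF$ is analytic in $|\operatorname{Im}\zeta_j|<\frac\pi2$, and bounded on smaller polystrips. It vanishes for $\zeta_j=\zeta_l$. By the maximum principle, the symmetric function
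$$Q=w^2F\prod_{j<l}\Big(1+\frac{i\beta}{\sinh(\zeta_l-\zeta_j)}\Big)$$
is therefore also analytic, and bounded on smaller polystrips.

Put $v(\zeta)=\log|1+i\beta/\sinh\zeta|$ for $0\le\operatorname{Im}\zeta\le\pi$, and $v(-\zeta)=v(\zeta)$.

*Step 2: a bound near the boundary.* Let $0<\varepsilon<\frac12$ and $\lambda_j=\frac\pi2-\varepsilon-\frac{j\varepsilon}n$. We claim that for $n\ge n(\varepsilon)$ and $\operatorname{Im}\zeta_j=\pm\lambda_j$, with arbitrary signs,
$$\log|Q(\zeta)|\le2\varepsilon n^2+\sum_{j<l}v(\zeta_l-\zeta_j).\tag{6.4}$$

Choose a polynomial $\Pi$, of degree $D$, with $\Pi(1)=0$, $\Pi(0)=1$ and $|\Pi|\le e^\varepsilon$ on the unit disc. One may take $(1-y)\sum_{i<D}(\rho y)^i$, with $\rho<1$ close to $1$ and $D$ large. Put
$$V(\zeta)=\prod_{j<l}\Pi\big(e^{-i\Lambda(\zeta_l-\zeta_j-i\pi)}\big).$$
Lemma 3.1 applies with $\nu\le(2Dn+1)^n$ and $\|V\|\le e^{\varepsilon n^2/2}$. For $\Lambda=\Lambda(\varepsilon)$ large, we also have $|V|\ge e^{-\varepsilon n^2/2}$ on $|\operatorname{Im}\zeta_j|\le\frac\pi2-\varepsilon$.

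By Fourier inversion, $wVF$ is analytic in the tube over the open simplex $-\frac\pi2<\eta_1<\dots<\eta_n<\frac\pi2$, whose vertices are the $\eta^k$. The formula defining $Q$ persists there, since after clearing denominators both sides have the same boundary values on $\mathbb R^n$.

Permute the $\zeta_j$ so that $\eta=\operatorname{Im}\zeta$ is increasing. The cube of side $\varepsilon/n$ centered at $\eta$ lies in the closed simplex, so $t\cdot\eta-\frac\pi2\ell(t)\le-\frac\varepsilon{2n}|t|$. Lemma 3.1 now gives $|wVF(\zeta)|\le e^{\varepsilon n^2/2+O(n\log n)}$, and (6.4) follows.

*Step 3: return to real rapidities.* Since $\log|Q|$ is subharmonic in each variable and bounded above, $\log|Q(\theta)|$ is at most its average over the harmonic measures of the strips $|\operatorname{Im}\zeta_j|<\lambda_j$. Under these measures the signs of the $\operatorname{Im}\zeta_j$ are uniformly distributed. Independently of them, $y=\operatorname{Re}\zeta_j-\theta_j$ has the density $(2\lambda_j\cosh\frac{\pi y}{2\lambda_j})^{-1}$.

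As $\varepsilon\to0$, these densities stay bounded and converge in $L^1$ to $\mu(y)=(\pi\cosh y)^{-1}$. Moreover,
$$0\le v(\theta+i\eta)\le\log(1+\beta/|\sinh\theta|),$$
so $v(\,\cdot+i\eta)\to v$ in $L^1(\mathbb R)$ as $\eta\to0,\pm\pi$. Hence (6.4) implies
$$\log|w^2F(\theta)|\le o(1)\,n^2-\sum_{j<l}(v-v*\mu*\mu)(\theta_l-\theta_j),\tag{6.5}$$
where $o(1)\to0$ as $\varepsilon\to0$, uniformly in $\theta$ and $n\geq n(\varepsilon)$.

*Step 4: positivity.* On $(0,\infty)$, the derivative $v'=-\beta^2\coth\theta/(\sinh^2\theta+\beta^2)$ is increasing. Therefore
$$v_\varepsilon(\theta)=\int_\varepsilon^\infty(r-|\theta|)_+\,v''(r)\,dr$$
is bounded, increases to $v$ in $L^1$ as $\varepsilon\to0$, and satisfies $\hat v_\varepsilon\ge\hat v_1\ge0$. So (6.5) remains true with $v_\varepsilon$ in place of $v$. As $1-\hat\mu(t)^2=\tanh^2\frac{\pi t}2$, the sum in (6.5) is then at least
$$\frac1{4\pi}\int\hat v_1(t)\,\tanh^2\!\big(\tfrac{\pi t}2\big)\,\Big|\sum_je^{it\theta_j}\Big|^2dt-\frac n2\,v_\varepsilon(0).$$

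On the ball in (6.3), $\sum_j\cos t\theta_j\ge\frac n2$ for $|t|\le R^{-1/2}$. Since $\hat v_1(0)>0$, the first term is at least $2c_Rn^2$, with $c_R>0$ independent of $\varepsilon$. Choosing first $\varepsilon$ small and then $n$ large gives (6.3). ∎

## 7 Conclusions

Every regular scattering function, with either sign of $S(0)$, is realized by an asymptotically complete theory of observables localized in bounded regions. Whether these regions can be arbitrarily small is not decided by that sign. They can for $S=\pm1$ [BL04, Lec05] and for the Sinh-Gordon model, but not for $S_a$ with large $a$. We have not determined the full class of scattering functions with vanishing minimal length.

## References

[AL17] S. Alazzawi and G. Lechner, *Inverse scattering and local observable algebras in integrable quantum field theories*, Commun. Math. Phys. 354 (2017); arXiv:1608.02359.

[Ara99] H. Araki, *Mathematical theory of quantum fields*, Oxford University Press, 1999.

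[BBS01] H.-J. Borchers, D. Buchholz and B. Schroer, *Polarization-free generators and the S-matrix*, Commun. Math. Phys. 219 (2001), 125–140.

[BDL90] D. Buchholz, C. D'Antoni and R. Longo, *Nuclear maps and modular structures I*, J. Funct. Anal. 88 (1990), 233–250.

[BL04] D. Buchholz and G. Lechner, *Modular nuclearity and localization*, Ann. Henri Poincaré 5 (2004), 1065–1080.

[BW86] D. Buchholz and E. H. Wichmann, *Causal independence and the energy-level density of states in local quantum field theory*, Commun. Math. Phys. 106 (1986), 321–344.

[CFLNZ21] G. Camilo, T. Fleury, M. Lencsés, S. Negro and A. Zamolodchikov, *On factorizable S-matrices, generalized TTbar, and the Hagedorn transition*, JHEP 10 (2021), 062.

[CL23] R. Correa da Silva and G. Lechner, *Modular structure and inclusions of twisted Araki-Woods algebras*, Commun. Math. Phys. 402 (2023); arXiv:2212.02298.

[CNS22] L. Córdova, S. Negro and F. I. Schaposnik Massolo, *Thermodynamic Bethe Ansatz past turning points: the (elliptic) sinh-Gordon model*, JHEP 01 (2022), 035.

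[FMS93] A. Fring, G. Mussardo and P. Simonetti, *Form factors for integrable Lagrangian field theories, the sinh-Gordon model*, Nucl. Phys. B 393 (1993), 413–441.

[Koz23] K. K. Kozlowski, *On convergence of form factor expansions in the infinite volume quantum Sinh-Gordon model in 1+1 dimensions*, Invent. Math. 233 (2023).

[Lec03] G. Lechner, *Polarization-free quantum fields and interaction*, Lett. Math. Phys. 64 (2003), 137–154.

[Lec05] G. Lechner, *On the existence of local observables in theories with a factorizing S-matrix*, J. Phys. A 38 (2005), 3045–3056.

[Lec06] G. Lechner, *On the construction of quantum field theories with factorizing S-matrices*, Ph.D. thesis, Göttingen, 2006; arXiv:math-ph/0611050.

[Lec08] G. Lechner, *Construction of quantum field theories with factorizing S-matrices*, Commun. Math. Phys. 277 (2008), 821–860.

[Lec15] G. Lechner, *Algebraic constructive quantum field theory: Integrable models and deformation techniques*, arXiv:1503.03822.

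[Lon79] R. Longo, *Notes on algebraic invariants for noncommutative dynamical systems*, Commun. Math. Phys. 69 (1979), 195–207.

[MP00] G. Mussardo and S. Penati, *A quantum field theory with infinite resonance states*, Nucl. Phys. B 567 (2000); arXiv:hep-th/9907039.

[Sch97] B. Schroer, *Modular localization and the bootstrap-formfactor program*, Nucl. Phys. B 499 (1997), 547–568.

[Śni04] P. Śniady, *Factoriality of Bożejko-Speicher von Neumann algebras*, Commun. Math. Phys. 246 (2004), 561–567.
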